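\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sh}{\mathcal S_{\rm heat}}
\newcommand{\SB}{\mathcal S_{\rm B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Potential symmetries of diffusion--convection\\
equations without group classification\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
By a theorem of Popovych and Ivanova, the potential symmetries of nonlinear
diffusion--convection equations arise from Lie symmetries through equivalence
transformations. A short proof of this theorem is given, in which no group
classification is used. Unless the diffusivity has the form $c(\alpha+\beta u)^{-2}$,
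the required transformation is read off from an eigenvector of one constant
$2\times2$ matrix. The remaining diffusivities are handled by differentiating
one determining equation twice.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this paper is the class of diffusion--convection equations
\begin{equation}\label{eq}
u_t=(d(u)u_x-K(u))_x
\end{equation}
together with the class of their potential systems
\begin{equation}\label{sys}
v_x=u,\qquad v_t=d(u)u_x-K(u).
\end{equation}
The functions $d$ and $K$ are smooth on an open interval~$I$, and $d$ has no zeros there.
A Lie symmetry of~\eqref{sys} whose action on $(t,x,u)$ involves~$v$ is a nonlocal
symmetry of~\eqref{eq}. Such \emph{potential symmetries} were introduced by
G.W.~Bluman, G.J.~Reid and S.~Kumei~\cite{BRK}.

For $K=0$ they were described in~\cite{AGI,BRK}, and the equations with convection
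were treated by C.~Sophocleous~\cite{Sophocleous}.
I.G.~Lisle~\cite{Lisle} found the potential equivalence transformations (PETs)
of class~\eqref{eq}, obtained symmetries of~\eqref{sys} from them, and developed
a classification method that is invariant under the equivalence group
(see also~\cite{LisleReid}).
R.O.~Popovych and N.M.~Ivanova~\cite[Theorem~6]{PI} showed that all Lie symmetries of
systems~\eqref{sys} come from Lie symmetries of equations~\eqref{eq}.
One only has to prolong the latter to~$v$ and to apply PETs, complex ones in two cases,
and one additional point transformation.
Their proof matches two classification lists row by row:
12~cases for class~\eqref{eq}, taken from~\cite{PI0}, and 21~cases for class~\eqref{sys}.
It therefore depends on the computations that establish both lists.
The later papers~\cite{IPS,IPSV} on variable coefficient equations also proceed from
classification lists, and we know of no proof that avoids them.

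Below the theorem is proved for arbitrary smooth $d$ and~$K$, starting from the
infinitesimal invariance criterion and using neither list.
The point is that one determining equation confines the Jacobi matrix of a symmetry
with respect to $(x,v)$, up to a scalar summand, to a space~$\m$ of matrices
that depends only on~$d$.
If $\m$ contains no matrix of rank one, then $\dim\m\le1$, and it suffices to
triangularize a single matrix. If it contains one, then a PET makes $d$ constant.

Two ingredients have well-known prototypes.
Bounding the number of independent relations satisfied by an arbitrary element
is the idea of furcate splitting~\cite{NP,OBP}; a bound of this kind for the
equations $u_t=F(\p_x^nu)$ was used recently in~\cite{BL}.
Separating linear Lie algebras according to whether they contain a matrix of rank one
is standard in the theory of $G$-structures~\cite[Chapter~I]{Kobayashi}.
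No result of these works is needed here.

Section~2 recalls the transformations involved, and Section~3 derives the determining
equations. The new argument occupies Section~4, which ends with the main theorem.
In Section~5 its statement is compared with that of~\cite{PI}.

\section{Equivalence transformations of potential systems}

All considerations are local in $(t,x,v)$, while $u$ runs through~$I$.
We denote by $A^{\max}$ the algebra of all Lie symmetry operators
\[
Q=\tau\p_t+\xi\p_x+\eta\p_u+\theta\p_v
\]
of a system~\eqref{sys}. The coefficients of $Q$ are smooth functions of $(t,x,u,v)$.

\begin{definition}
An operator $Q\in A^{\max}$ is called \emph{projectable} if $\tau_v=\xi_v=\eta_v=0$.
\end{definition}

Equation~\eqref{eq} is the compatibility condition of~\eqref{sys}, so its solutions are
locally the $u$-components of solutions of~\eqref{sys}.
Hence a projectable operator is the prolongation to~$v$ of the Lie symmetry
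$\tau\p_t+\xi\p_x+\eta\p_u$ of~\eqref{eq}. (For instance, $\p_v$ prolongs the zero operator.)
Our task is to make the operators of $A^{\max}$ projectable.

The transformations of this section are known~\cite{Lisle,PI}.
A constant matrix $P=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
with determinant $\Delta\ne0$ acts on class~\eqref{sys} by
\begin{equation}\label{lin}
\tilde t=t,\quad
\begin{pmatrix}\tilde x\\ \tilde v\end{pmatrix}=P\begin{pmatrix}x\\ v\end{pmatrix},\quad
\tilde u=\frac{\gamma+\delta u}{N},\quad
\tilde d=N^2d,\quad
\tilde K=\frac{\Delta}{N}K,
\end{equation}
provided that $N=\alpha+\beta u\ne0$.
Indeed, for $v_x=u$ the chain rule gives $\tilde v_{\tilde x}=\tilde u$,
$\tilde v_{\tilde t}=\Delta N^{-1}v_t$ and $\tilde u_{\tilde x}=\Delta N^{-3}u_x$.
The class is also preserved by
\begin{equation}\label{gal}
\tilde t=\lambda t,\quad \tilde x=x-\kappa_1t,\quad \tilde v=v+\kappa_0t,\quad \tilde u=u,\quad
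\tilde d=\frac d\lambda,\quad \tilde K=\frac{K-\kappa_1u-\kappa_0}\lambda,
\end{equation}
where $\lambda\ne0$, $\kappa_0$ and $\kappa_1$ are constants.

\begin{definition}
Compositions of \eqref{lin}, \eqref{gal} and translations of $t$, $x$, $v$ are called \emph{PETs}.
A PET is \emph{trivial} if $\tilde x$ does not depend on~$v$.
\end{definition}

Trivial PETs are prolonged point transformations of $(t,x,u)$, and so they preserve projectability.
The only nontrivial PETs we need are the shear and the hodograph transformation,
\begin{gather}
\tilde t=t,\quad \tilde x=x+\varepsilon v,\quad \tilde v=v,\quad \tilde u=u/(1+\varepsilon u),\label{shear}\\
\tilde t=t,\quad \tilde x=v,\quad \tilde v=x,\quad \tilde u=1/u.\label{hod}
\end{gather}
Their matrices $P$ have the first rows $(1,\varepsilon)$ and $(0,1)$.
Every nonzero row is proportional to one of these.

The additional transformation is
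\begin{equation}\label{add}
\tilde t=t,\quad \tilde x=e^x,\quad \tilde v=v,\quad \tilde u=e^{-x}u.
\end{equation}
It satisfies $\tilde u^{-2}\tilde u_{\tilde x}=u^{-2}u_x-u^{-1}$.
Writing a system~\eqref{sys} as the pair $(d,K)$, we thus have the chain
\begin{equation}\label{chain}
\SB=(1,-u^2)\ \xrightarrow{\eqref{hod}}\ (u^{-2},u^{-1})\
\xrightarrow{\eqref{add}}\ (u^{-2},0)\ \xrightarrow{\eqref{hod}}\ (1,0)=\Sh.
\end{equation}
Its ends are the potential systems of the Burgers equation and of the linear heat equation.
The composition of the three arrows is the Cole--Hopf transformation
\[
C\colon\quad \tilde t=t,\quad \tilde x=x,\quad \tilde v=e^v,\quad \tilde u=e^vu.
\]

\section{Determining equations for potential symmetries}

The next lemma is standard (cf.~\cite[Section~3]{IPS}); its proof is included for completeness.
We put $\D=\p_x+u\p_v$, and a prime denotes the derivative with respect to~$u$.

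\begin{lemma}\label{LemDet}
An operator $Q$ belongs to $A^{\max}$ iff $\tau=\tau(t)$, $\xi_u=\theta_u=0$ and
\begin{gather}
\eta=\D\theta-u\D\xi=\theta_x+(\theta_v-\xi_x)u-\xi_vu^2,\label{eta}\\
\eta d'=(2\D\xi-\tau_t)d,\label{A}\\
\theta_t-u\xi_t=d\,\D\eta-\eta K'+(\theta_v-u\xi_v-\tau_t)K.\label{B}
\end{gather}
\end{lemma}

\begin{proof}
The invariance criterion consists of the identities
\begin{gather*}
D_x\theta-v_tD_x\tau-uD_x\xi=\eta,\\
D_t\theta-v_tD_t\tau-uD_t\xi=d\,(D_x\eta-u_tD_x\tau-u_xD_x\xi)+(d'u_x-K')\eta,
\end{gather*}
where $D_x=\D+u_x\p_u$, $D_t=\p_t+u_t\p_u+v_t\p_v$ and $v_t=du_x-K$.
They are polynomial in the free variables $u_x$ and~$u_t$.
The coefficients of $u_x^2$ and $u_x$ in the first identity give $\tau_u=0$ and
$\theta_u-u\xi_u=d\,\D\tau$.
The coefficient of $u_t$ in the second gives $\theta_u-u\xi_u=-d\,\D\tau$.
Hence $\D\tau=0$, i.e.\ $\tau=\tau(t)$, and $\theta_u=u\xi_u$.
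The coefficient of $u_x^2$ in the second identity now gives $\xi_u=0$, so that $\theta_u=0$.
What is left of the first identity is~\eqref{eta}.
Since $\eta_u=\theta_v-u\xi_v-\D\xi$, the coefficient of~$u_x$ and the free term
of the second identity are \eqref{A} and~\eqref{B}.
\end{proof}

\section{Analysis of the determining equations}

Put $g=1/d$, let $E$ be the identity matrix, and introduce
\[
J=\begin{pmatrix}\xi_x&\xi_v\\ \theta_x&\theta_v\end{pmatrix},\qquad
z(u)=\begin{pmatrix}1\\ u\end{pmatrix},\qquad
\omega(u)=(2g-ug',\ g').
\]
Then $\omega z=2g\ne0$ and $\omega Jz=2g\,\D\xi+g'\eta$.
After division by $d^2$, equation~\eqref{A} reads $\omega Jz=\tau_tg$.
In other words, at each point $(t,x,v)$ we have
\begin{equation}\label{m}
J-\tfrac12\tau_tE\in\m,\qquad
\m=\{M\in\mathbb R^{2\times2}\mid \omega(u)Mz(u)=0\ \mbox{for all}\ u\in I\}.
\end{equation}
(The row $\omega$ is the gradient at $z$ of the homogeneous function $z_1^2/d(z_2/z_1)$,
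so $\m$ consists of the linear vector fields that preserve this function.)

We call $d$ \emph{singular} if $d=c(\alpha+\beta u)^{-2}$ on~$I$ for some real constants
$c$, $\alpha$, $\beta$, and \emph{regular} otherwise.

\begin{lemma}\label{LemM}
If $d$ is regular, then each nonzero matrix in $\m$ is invertible, and $\dim\m\le1$.
\end{lemma}

\begin{proof}
Suppose that $\m$ contains a matrix $p\ell$ of rank one, where $p=(p_1,p_2)^{\sf T}$
is a column and $\ell$ is a row.
Then $(\omega p)(\ell z)=0$. The function $\ell z(u)$ has at most one zero, and therefore
\[
\omega p=2p_1g+(p_2-p_1u)g'=0\quad\mbox{on }I.
\]
At a zero of $p_2-p_1u$ this would give $p_1=0$ and then $p_2=0$.
So there is no such zero, and the equation says that $g/(p_2-p_1u)^2$ is constant.
This contradicts regularity.

Consequently, for a fixed $u_0\in I$ the linear map $M\mapsto Mz(u_0)$ is injective on~$\m$.
Its values lie in the line $\ker\omega(u_0)$.
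\end{proof}

\begin{lemma}\label{LemReg}
If $d$ is regular, then a single transformation \eqref{shear} or~\eqref{hod}
makes all operators of $A^{\max}$ projectable.
It can be chosen real unless the system is reduced by a trivial PET to one with
\begin{equation}\label{ell}
d=\frac{e^{\mu\arctan u}}{1+u^2},\qquad
K=\kappa\sqrt{1+u^2}\,e^{\nu\arctan u},\qquad \mu,\nu\in\mathbb R,\quad \kappa\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
If $J$ is scalar for every $Q\in A^{\max}$, then $\xi_v=\eta=0$ and we take $\varepsilon=0$.
Otherwise, by Lemma~\ref{LemM}, $\m$ is spanned by an invertible matrix~$M$, and every
$Q\in A^{\max}$ has
\[
J=\tfrac12\tau_tE+fM,\qquad f=f(t,x,v).
\]
The $v$-derivative of the first column of $J$ equals the $x$-derivative of the second one.
This means $M(f_v,-f_x)^{\sf T}=0$, whence $f_x=f_v=0$.
Thus $J$, $\eta$ and the right-hand side of~\eqref{B} do not depend on $(x,v)$.
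By~\eqref{B} the same holds for $\xi_t$ and $\theta_t$, i.e.\ $J_t=0$.
Now \eqref{A} shows that $\tau_t$ is constant, and \eqref{B} shows that $\xi_t$ and $\theta_t$ are constant.
So $\tau$, $\xi$ and $\theta$ are affine functions.

Choose a left eigenvector $\ell$ of $M$ in the form $(1,\varepsilon)$ or $(0,1)$, and apply
\eqref{shear} or~\eqref{hod}, respectively.
For every $Q\in A^{\max}$ the new Jacobi matrix $PJP^{-1}$ is constant, so that
$\tilde\eta_{\tilde v}=0$ by~\eqref{eta}.
It is also lower triangular, because the first row $\ell$ of~$P$ is a left eigenvector of~$J$.
Hence $\tilde\xi_{\tilde v}=0$, and the image of $Q$ is projectable.

It remains to check that the transformation is well defined.
If its denominator $N=\ell z$ vanished at $u_0\in I$, then $z(u_0)$ would span the $M$-invariant
line $\ker\ell$. We would have $Mz(u_0)=sz(u_0)$ with $s\ne0$ and
$\omega(u_0)Mz(u_0)=2sg(u_0)\ne0$, contrary to $M\in\m$.
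This finishes the proof if $M$ has real eigenvalues.

If the eigenvalues are not real, then neither is~$\varepsilon$, and we need $d$ and $K$ to be analytic.
Take $Q$ with $f\ne0$. The polynomial~\eqref{eta} has the same discriminant as the
characteristic polynomial of~$J$, and this discriminant is negative.
An affine change of~$u$ (that is, \eqref{lin} with $\beta=0$) and a rescaling of~$Q$ give $\eta=1+u^2$.
Then $\xi_v=-1$ and $\theta_v=\xi_x$, and \eqref{A}, \eqref{B} become
\[
(1+u^2)d'=(\mu-2u)d,\qquad (1+u^2)K'-(u+\nu)K=u\xi_t-\theta_t,
\]
where $\mu=2\xi_x-\tau_t$ and $\nu=\xi_x-\tau_t$.
For $K=\kappa_1u+\kappa_0$ the left-hand side of the second equation is
$\kappa_1-\nu\kappa_0-(\nu\kappa_1+\kappa_0)u$.
Since $1+\nu^2\ne0$, this equation has an affine particular solution, which we remove by~\eqref{gal}.
Solving the two homogeneous equations and scaling $t$ and $(x,v)$, we arrive at~\eqref{ell}.
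Thus $d$, $K$ and the polynomial coefficients of all $Q\in A^{\max}$ extend holomorphically,
the extensions still satisfy \eqref{eta}--\eqref{B}, and the complex transformation applies.
\end{proof}

If $d$ is singular, we can assume that $(\alpha,\beta)$ equals $(1,\varepsilon)$ or $(0,1)$.
By~\eqref{lin}, the corresponding real transformation \eqref{shear} or~\eqref{hod} makes $d$ constant.

\begin{lemma}\label{LemConst}
If $d$ is constant, then either all operators of $A^{\max}$ are projectable
or a trivial PET reduces the system to $\Sh$ or~$\SB$.
\end{lemma}

\begin{proof}
Equation~\eqref{A} gives $\xi_v=0$ and $2\xi_x=\tau_t$.
Hence $\eta_u=\theta_v-\frac12\tau_t$, $\D\eta=\D^2\theta$ and $(\D\eta)_u=2\D\theta_v=2\eta_v$.
Differentiating~\eqref{B} with respect to~$u$ and then with respect to~$v$, we obtain in turn
\[
-\xi_t=2d\eta_v-\eta K''-\tfrac12\tau_tK',\qquad
\eta_{vv}=r(u)\eta_v,\quad\mbox{where}\quad r=\frac{K''}{2d}.
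\]
Let $Q$ be non-projectable, and fix a point $(t,x,v)$ at which $\eta_v$ is a nonzero function of~$u$.
The three functions $\eta_v$, $\eta_{vv}=r\eta_v$ and $\eta_{vvv}=r^2\eta_v$ are affine in~$u$,
and so they are linearly dependent.
As $\eta_v$ has at most one zero, the continuous function $r$ takes its values among the roots of
a nonzero polynomial. Therefore $r$ is constant and $K=rdu^2+\kappa_1u+\kappa_0$.
Transformation~\eqref{gal} with $\lambda=d$ leads to the system $(1,ru^2)$.
This is $\Sh$ if $r=0$. Otherwise the scaling $\tilde v=-rv$, $\tilde u=-ru$ turns it into~$\SB$.
\end{proof}

\begin{lemma}\label{LemHeat}
Each Lie symmetry of $\Sh$ is the sum of a projectable symmetry of $\Sh$
and the image under~$C$ of a projectable symmetry of~$\SB$.
\end{lemma}

\begin{proof}
As before, $\xi_v=0$, and \eqref{B} reads $\theta_t-u\xi_t=\theta_{xx}+2u\theta_{xv}+u^2\theta_{vv}$.
Hence $\theta=a(t,x)v+h(t,x)$ with $h_t=h_{xx}$.
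In particular, $Q$ is polynomial in $(u,v)$ and can be identified with its restriction to
the range $v>0$ of~$C$.
By Lemma~\ref{LemDet}, $Q_h=h_x\p_u+h\p_v$ is a projectable symmetry of~$\Sh$.
In the variables $\hat v=\ln v$, $\hat u=u/v$ of~$\SB$ the remainder is
\[
Q-Q_h=\tau(t)\p_t+\xi(t,x)\p_x+(a_x-\xi_x\hat u)\p_{\hat u}+a(t,x)\p_{\hat v},
\]
and none of its coefficients depends on~$\hat v$.
\end{proof}

Lemma~\ref{LemReg} for regular $d$ and Lemmas~\ref{LemConst} and~\ref{LemHeat} for singular $d$
together prove the main theorem.

\begin{theorem}\label{Main}
For any system~\eqref{sys} one of the following assertions holds.
\begin{enumerate}
\item[\rm(a)]
A single transformation \eqref{shear} or~\eqref{hod} maps all its Lie symmetries simultaneously
to Lie symmetries of an equation of the form~\eqref{eq}, prolonged to~$v$.
The complex field is needed only for the systems that trivial PETs reduce to~\eqref{ell}.
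\item[\rm(b)]
A real transformation \eqref{shear} or~\eqref{hod}, followed by a trivial PET, maps the system
to $\Sh$ or~$\SB$. Each of its Lie symmetries is the sum of a prolonged Lie symmetry of the heat
equation and a prolonged Lie symmetry of the Burgers equation, both carried to the system by
this map and the transformations \eqref{hod} and~\eqref{add} of chain~\eqref{chain}.
\end{enumerate}
Thus, up to trivial PETs, all Lie symmetries of systems~\eqref{sys} are generated from Lie symmetries
of equations~\eqref{eq} by prolongation to~$v$ and transformations \eqref{shear}--\eqref{add}.
\end{theorem}

\section{Connection with the classification results}

Theorem~6 of~\cite{PI} is stated for the operators in Table~2 of that paper, which lists
the algebras $A^{\max}$ up to trivial PETs. It is contained in Theorem~\ref{Main}.
Cases~9--12 of the table are exactly the four systems of~\eqref{chain}, so only
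\eqref{hod} and~\eqref{add} are used for them.
When moved to $\Sh$, each operator displayed in these cases either has $h=0$ or equals~$Q_h$,
and hence it is the image of one prolonged Lie symmetry.
The other algebras of the table are finite-dimensional and therefore fall under~(a).
The systems~\eqref{ell} with $\kappa=1$ and $\kappa=0$ are Cases~7 and~8, the two cases
for which the complex field is invoked in~\cite{PI}.

The proof also explains the transformations found there case by case.
For example, the last operators of Cases~1, 4 and~7 have the Jacobi matrices
\[
\begin{pmatrix}\mu-1&1\\0&\mu-1\end{pmatrix},\qquad
\begin{pmatrix}\mu-\nu&-1\\0&\mu-\nu+1\end{pmatrix},\qquad
\begin{pmatrix}\mu-\nu&-1\\1&\mu-\nu\end{pmatrix}.
\]
Their left eigenvectors $(0,1)$, $(1,1)$ and $(1,i)$ give the hodograph transformation
and the shears with $\varepsilon=1$ and $\varepsilon=i$.

\begin{note}
In~(a) the complex field cannot be avoided.
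Real PETs conjugate $J$ by real matrices, and so they cannot make the third matrix above triangular.
\end{note}

\begin{note}
Assertion~(b) cannot be replaced by~(a), since no PET makes all symmetries of $\Sh$ or $\SB$ projectable.
For trivial PETs this is seen from the non-projectable symmetries
$2t\p_x-(xu+v)\p_u-xv\p_v$ of~$\Sh$ and $e^{-v}(\p_v-u\p_u)$ of~$\SB$.
For a PET with $\tilde x_x=\alpha$ and $\tilde x_v=\beta\ne0$, take the symmetry with $\tau=\xi=0$
and $\theta=x$ or $\theta=xe^{-v}$, respectively.
Then $\tilde\xi=\beta\theta$ is not annihilated by $\p_{\tilde v}$, which is proportional to
$\beta\p_x-\alpha\p_v$.
\end{note}

\section{Conclusion}

The reducibility of potential symmetries of equations~\eqref{eq} to Lie ones has been obtained
directly from the determining equations.
For a regular diffusivity it expresses the fact that a $2\times2$ matrix has an eigenvector,
and complex transformations appear when no such vector is real.
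For a singular diffusivity the only obstacle is a quadratic flux, which leads to the heat and
Burgers equations.

The form~\eqref{m} of the determining equation relies on $d$ being a function of $u$ alone.
For the variable coefficient equations of~\cite{IPS,IPSV} the analogue of $\m$ varies from point
to point. It would be interesting to know whether the reductions found in those papers
can be derived from it in a similar way.

\end{document}
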